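\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{qu}[lemm]{Question}

\begin{document}
\title{A Severi inequality for each plurigenus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective $n$-fold $X$ of maximal Albanese dimension satisfies
$$P_m(X)\geq m^n\chi(\omega_X)+(m-1)^n\frac{\vol(X)}{2\,n!}\geq\big(m^n+(m-1)^n\big)\chi(\omega_X)$$
for every $m$. These bounds are sharp for all $n$ and all $m\geq2$, and the Severi inequality is their limit as $m\to\infty$. When $n\geq 2$ and $\chi(\omega_X)>0$, a single minimal plurigenus characterizes double covers of abelian varieties.
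\end{abstract}
\maketitle

\section{Introduction}

All varieties are defined over $\mathbb C$. We start from two known facts about pluricanonical forms on irregular varieties.

\begin{theo}\label{known}
Let $f:X\to A$ be a morphism from a smooth projective variety of dimension $n$ to an abelian variety.
\begin{itemize}
\item[(1)] For $m\geq1$, the sheaf $f_*\omega_X^m$ has a Chen--Jiang decomposition. That is, it is a finite direct sum of sheaves $p^*\cF\otimes Q$, where $p:A\to B$ is a quotient with connected fibers, $\cF$ is M-regular on $B$, and $Q$ is a torsion line bundle.
\item[(2)] If $f$ is generically finite onto its image, then $\vol(X)\geq 2\,n!\,\chi(\omega_X)$.
\end{itemize}
\end{theo}

\begin{rema}
\begin{itemize}
\item[(1)] Statement (1) is due to \cite{CJ,PPS,LPS}. Jiang \cite{J1} and Meng \cite{M} extended it to klt pairs, and Benammar Ammar \cite{BA} showed that it fails for log canonical pairs.
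\item[(2)] Statement (2) is the Severi inequality. It was proved by Pardini \cite{P} for surfaces, and by Barja \cite{B} and Zhang \cite{Z} in general. Refinements and the case of equality are treated in \cite{BPS1,BPS2,J2}.
\end{itemize}
\end{rema}

The decomposition gives the shape of $f_*\omega_X^m$ but not its size. The Severi inequality controls the size only to leading order as $m\to\infty$. Classification results such as \cite{CH} depend on one fixed, small value of $m$. We determine the optimal bound for each $m$, with no assumption on the singularities of a minimal model.

\begin{theo}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ whose Albanese morphism $a$ is generically finite onto its image.
\begin{itemize}
\item[(1)] For every $m\geq1$,
$$P_m(X)\ \geq\ \chi(a_*\omega_X^m)\ \geq\ m^n\chi(\omega_X)+(m-1)^n\,\frac{\vol(X)}{2\,n!}.$$
\item[(2)] For every $m\geq1$,
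$$P_m(X)\geq\big(m^n+(m-1)^n\big)\chi(\omega_X).$$
\item[(3)] Assume that $\chi(\omega_X)>0$. Equality holds in $(2)$ for some $m\geq2$ if and only if the canonical model of $X$ is a finite double cover of an abelian variety. In that case equality holds in $(1)$ and $(2)$ for all $m\geq2$.
\end{itemize}
\end{theo}

For instance,
$$P_2(X)\geq 2^n\chi(\omega_X)+\frac{\vol(X)}{2\,n!}\geq(2^n+1)\chi(\omega_X).$$
In Section 4 we deduce a gap theorem. An $n$-fold with a generically finite morphism to a simple abelian variety either is birational to an abelian variety or has $P_2\geq2^n+1$.

\begin{rema}
\begin{itemize}
\item[(1)] The proof of (1) does not use the Severi inequality, which follows on dividing by $m^n$ and letting $m\to\infty$. For surfaces of general type, Riemann--Roch makes the two statements equivalent. For $n\geq3$, the numbers $\vol(X)$ and $\chi(\omega_X)$ no longer determine the plurigenera through Riemann--Roch.
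\item[(2)] We pass to \'etale covers and cut down to a curve by divisors of small degree. This is Pardini's covering trick, as developed in \cite{B,BPS1}. We count sections by their leading terms along a flag, as in the theory of Okounkov bodies \cite{LM,KK}. The additional idea is to place two linear series in the \emph{same} space of leading terms. One consists of products of canonical forms, and the other is a complete adjoint series lifted by a vanishing theorem. Lemma \ref{curve} bounds the dimension of their sum.
\item[(3)] We do not obtain the stronger bound that one expects when $a$ is birational onto its image. See Question \ref{question}.
\end{itemize}
\end{rema}

\section{Preliminaries}

\subsection{Notations}
We write line bundles and divisors interchangeably. On a projective variety of dimension $n$ we put $\vol(L)=\limsup_k n!\,h^0(kL)/k^n$. For $X$ smooth, $\vol(X)=\vol(K_X)$ and $P_m(X)=h^0(mK_X)$. If $V\subset H^0(L)$ is a subspace, then $V^m\subset H^0(mL)$ is the span of the $m$-fold products of its elements. If $0\neq S\subset H^0(kL)$, then $\cJ(\frac1kS)$ is the multiplier ideal of $|S|$ with coefficient $1/k$.

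For a morphism $f:X\to A$ to an abelian variety, Barja's \textit{continuous rank} is
$$h^0_f(L)=\min\{h^0(X,L\otimes f^*P)\mid P\in\Pic^0(A)\}.$$
The minimum is attained for general $P$.

A sheaf $\cF$ on $A$ is \textit{GV} (resp.\ \textit{M-regular}) if, for all $i>0$, the locus $\{P\mid H^i(\cF\otimes P)\neq0\}$ has codimension $\geq i$ (resp.\ $>i$) in $\Pic^0(A)$. It is \textit{IT$^0$} if these loci are empty. If $f_*L$ is GV, then $h^0_f(L)=\chi(f_*L)$. Sheaves with a Chen--Jiang decomposition are GV, so
$$h^0_f(mK_X)=\chi(f_*\omega_X^m).$$
We say that $f$ is \textit{generically finite} if it is so onto its image. In this case $K_X$ is effective, and $h^0_f(K_X)=\chi(\omega_X)$ by generic vanishing \cite{GL}.

\subsection{Some useful results}
The next two theorems are needed only for the case of equality and for Section 4.

\begin{theo}[Pareschi--Popa \cite{PP}]\label{cgg}
Let $\cF$ be M-regular on $A$ and let $U\subset\Pic^0(A)$ be a nonempty open set. Then
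$$\bigoplus_{P\in U}H^0(\cF\otimes P)\otimes P^{-1}\to\cF$$
is surjective. In particular $\chi(\cF)>0$ if $\cF\neq0$.
\end{theo}

\begin{theo}[Barja--Pardini--Stoppino \cite{BPS2}]\label{bps}
Let $X$ be a smooth projective variety of maximal Albanese dimension and of dimension $n\geq2$. If $\vol(X)=2\,n!\,\chi(\omega_X)>0$, then the Albanese morphism of $X$ is surjective of degree $2$.
\end{theo}

We also use a standard extension lemma (compare \cite[Section 9.5]{L}).

\begin{lemm}\label{extension}
Let $Z$ be a smooth prime divisor on a smooth projective variety $Y$. Let $L$ and $N$ be divisors on $Y$, with $N$ nef and big. Let $S\subset H^0(Y,kL)$ be a subspace with $S|_Z\neq0$. Then every section of
$$\cO_Z(K_Z+L+N)\otimes\cJ(\tfrac1kS|_Z)$$
extends to a section of $\cO_Y(K_Y+Z+L+N)\otimes\cJ(\tfrac1kS)$.
\end{lemm}

\begin{proof}
Let $\mu:Y'\to Y$ be a log resolution of $|S|$ and $Z$. Let $F$ be the fixed part of $\mu^*|S|$ and let $Z'$ be the strict transform of $Z$. Note that $Z'$ is not a component of $F$. Put
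$$G=K_{Y'}+\mu^*(L+N)-\lfloor F/k\rfloor.$$
Since $\mu^*N+(\mu^*L-F/k)$ is nef and big, $H^1(Y',G)=0$ by Kawamata--Viehweg vanishing. As $F+Z'$ has simple normal crossing support, rounding down commutes with restriction to $Z'$. Hence
$$H^0(Y',G+Z')\to H^0\big(Z',K_{Z'}+\mu^*(L+N)-\lfloor F|_{Z'}/k\rfloor\big)$$
is surjective. The target is the first space in the statement. The source is contained in $H^0(Y',G+\mu^*Z)$, which is the second.
\end{proof}

\section{The proof of the main result}

Let $X$ be smooth projective of dimension $n\geq2$, and let $M$ be a big and base point free divisor on $X$. Choose general sections $h_0,\ldots,h_{n-1}\in H^0(M)$. Put
$$Y_0=X,\qquad Y_i=\{h_1=\cdots=h_i=0\},\qquad C=Y_{n-1}.$$
By Bertini's theorem each $Y_i$ is smooth and irreducible. The curve $C$ satisfies $K_C=(K_X+(n-1)M)|_C$ and $M\cdot C=M^n\geq1$.

For $0\neq s\in H^0(X,L)$, set $s_0=s$ and define inductively
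$$\nu_i(s)=\ord_{Y_i}(s_{i-1}),\qquad s_i=\big(s_{i-1}/h_i^{\nu_i(s)}\big)\big|_{Y_i}.$$
This gives a vector $\nu(s)\in\mathbb N^{n-1}$ and a nonzero \textit{leading term} $\ini(s)=s_{n-1}$ on $C$. We have $\nu(st)=\nu(s)+\nu(t)$ and $\ini(st)=\ini(s)\ini(t)$.

Order $\mathbb N^{n-1}$ lexicographically and write $|x|=\sum x_i$. For a subspace $W\subset H^0(X,L)$, let $W^{\geq x}$ be the subspace where $\nu\geq x$, and let
$$W_x=\{\ini(s)\mid s\in W,\ \nu(s)=x\}\cup\{0\}\ \subset\ H^0(C,L-|x|M).$$
The vector spaces $W_x$ are the graded pieces of the filtration $W^{\geq x}$. Therefore
\begin{equation}\label{count}
\dim W=\sum_x\dim W_x.
\end{equation}
If $W_x\neq0$, taking degrees on $C$ gives
\begin{equation}\label{size}
|x|\leq\frac{L\cdot M^{n-1}}{M^n},\qquad \dim W_x\leq L\cdot M^{n-1}+1.
\end{equation}
For $u\in\mathbb N^{n-1}$ and $c\geq|u|$, the monomial
$$h^{u,c}=h_0^{c-|u|}h_1^{u_1}\cdots h_{n-1}^{u_{n-1}}\in H^0(cM)$$
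has $\nu(h^{u,c})=u$. Vectors are rounded coordinatewise.

We say that a space of sections on $C$ \textit{contains an adjoint series of excess $\lambda>0$} if it contains $\tau\cdot H^0(C,K_C+N)$, for some divisor $N$ of degree $\lambda$ and some nonzero section $\tau$ of a line bundle. For $\lambda=0$ the condition is empty by convention.

\begin{lemm}\label{adjoint}
Let $B$ be a divisor on $X$, let $k\geq1$, and put $W=H^0(X,K_X+B+(2n-1)M)$. There are integers $\lambda_z\geq0$, for $z\in\mathbb N^{n-1}$, such that $W_z$ contains an adjoint series of excess $\lambda_z$ and
$$\sum_z\lambda_z\geq\frac{h^0(kB)}{k^n}.$$
\end{lemm}

\begin{proof}
Let $R=H^0(kB)$ and fix $z$. There are at most $k^{n-1}$ vectors $w\in\mathbb N^{n-1}$ with $\lceil w/k\rceil=z$. Choose one for which $\dim R_w$ is maximal. By \eqref{count}, it is enough to find $\lambda_z\geq\frac1k\dim R_w$. If $R_w=0$ we take $\lambda_z=0$.

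Otherwise put $L_0=B+(n-1)M$ and
$$S_0=h^{kz-w,\,(n-1)k}\cdot R^{\geq w}\ \subset\ H^0(X,kL_0).$$
Every nonzero element of $S_0$ has $\nu\geq kz$, and the space of its leading terms at $kz$ has dimension $\dim R_w$. For $1\leq i\leq n-1$ put $L_i=L_{i-1}-z_iM$. By the definition of the lexicographic order, we can define successively
$$T_i=S_{i-1}/h_i^{kz_i}\subset H^0(Y_{i-1},kL_i),\qquad S_i=T_i|_{Y_i}\subset H^0(Y_i,kL_i).$$
All the $S_i$ are nonzero, and $\dim S_{n-1}=\dim R_w$. Let
$$E_i=H^0\Big(Y_i,\ \cO\big(K_{Y_i}+L_i+(n-i)M\big)\otimes\cJ(\tfrac1kS_i)\Big).$$
By Lemma \ref{extension}, each $t\in E_i$ with $i\geq1$ extends to a section $t'$ of
$$\cO\big(K_{Y_{i-1}}+L_i+(n-i+1)M\big)\otimes\cJ(\tfrac1kT_i)$$
on $Y_{i-1}$. Since $\cJ(\frac1kS_{i-1})=\cJ(\frac1kT_i)\otimes\cO(-z_iY_i)$, we have $h_i^{z_i}t'\in E_{i-1}$. Repeating this step, we see that each nonzero element of $E_{n-1}$ is the leading term of some $s\in E_0\subset W$ with $\nu(s)=z$. Thus $E_{n-1}\subset W_z$.

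Let $F$ be the fixed divisor of $|S_{n-1}|$ on $C$. Then $E_{n-1}$ is the complete series of $K_C+N$, with fixed part $\lfloor F/k\rfloor$ added, where $N=(L_{n-1}+M)|_C-\lfloor F/k\rfloor$. The moving part of $|S_{n-1}|$ has degree at least $\dim R_w-1$. Hence
$$\deg N\geq\frac{\dim R_w-1}{k}+M\cdot C\geq\frac{\dim R_w}{k},$$
and we take $\lambda_z=\deg N$.
\end{proof}

The next lemma is the source of the constant $\frac12$.

\begin{lemm}\label{curve}
Let $C$ be a smooth projective curve of genus $g\geq1$. Let $V\subset H^0(C,L)$ have dimension $r\geq1$, where $\deg L\leq2g-2$, and let $m\geq1$. Let $W$ be a space of sections of a line bundle on $C$. Assume that $W$ contains $\sigma V^m$ for some nonzero section $\sigma$, and that it contains an adjoint series of excess $\lambda\geq0$. Then
$$\dim W\geq m(r-2)+\frac\lambda2.$$
\end{lemm}

\begin{proof}
The elements of $V$ have $r$ distinct vanishing orders at a given point. Adding these orders gives
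\begin{equation}\label{hopf}
\dim V^m\geq m(r-1)+1.
\end{equation}
This settles the case $\lambda=0$. Assume $\lambda>0$, and let $E\subset W$ be the adjoint series, so that $\dim E=g-1+\lambda$. Let $\mathbb F\subset\mathbb C(C)$ be the field generated by the ratios of elements of $V$.

\smallskip
\textit{Case 1: $\mathbb F\neq\mathbb C(C)$.} Let $b=\dim(E\cap\sigma V^m)$. The ratios of elements of this intersection lie in $\mathbb F$. So if $b\geq2$, the intersection defines a map of degree at least $2$ from $C$ onto a nondegenerate curve in $\mathbb P^{b-1}$. It is a subseries of a series of degree $2g-2+\lambda$, hence $2(b-1)\leq2g-2+\lambda$. Thus $b\leq g+\lambda/2$, and this also holds when $b\leq1$. By \eqref{hopf},
$$\dim W\geq\dim V^m+\dim E-b\geq m(r-1)+\frac\lambda2.$$

\smallskip
\textit{Case 2: $\mathbb F=\mathbb C(C)$.} Then $|V|$ is birational, and $r\geq3$ because $g\geq1$. Remove the fixed part of $|V|$ and let $\delta$ be the degree of what remains. Clifford's theorem gives $2r-2\leq\delta\leq2g-2$. In particular $r\leq g$, so
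$$\dim E\geq r-1+\lambda.$$
We now use Castelnuovo's argument. By the general position theorem \cite[Chapter III, \S1]{ACGH}, the divisor $\Gamma$ of a general $s\in V$ consists of $\delta$ points in linear general position in $\mathbb P^{r-2}$. Any $2r-3$ of them impose independent conditions on forms of degree $j\geq2$. The kernel of the restriction of $V^j$ to $\Gamma$ contains $sV^{j-1}$. So $\dim V^j\geq\dim V^{j-1}+2r-3$ for $j\geq2$, and
$$\dim V^m\geq r+(m-1)(2r-3).$$
Averaging the two bounds, we get
$$\dim W\geq\frac{\dim V^m+\dim E}{2}\geq mr-\frac{3m-2}{2}+\frac\lambda2\geq m(r-2)+\frac\lambda2.\qedhere$$
\end{proof}

Summing over all leading terms gives an inequality that does not involve the Albanese variety.

\begin{prop}\label{finite}
Let $X$ and $M$ be as above and let $m\geq1$. Let $L$ and $D$ be divisors such that $K_X$ and $K_X-L$ are pseudoeffective and $h^0(D-mL)>0$. Put $c=(m+1)n$ and $t=\max\{0,\,L\cdot M^{n-1}/M^n\}$. Then
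$$h^0(D+cM)\geq m^n\Big(h^0(L)-2(t+1)^{n-1}\Big)+\frac{\vol(D-K_X)}{2\,n!}.$$
\end{prop}

\begin{proof}
Fix $0\neq u\in H^0(D-mL)$. Since the flag is general, we may assume that $\nu(u)=0$. The hypotheses give $g(C)\geq1$ and $L\cdot C\leq2g(C)-2$. Put $V=H^0(L)$ and $W=H^0(D+cM)$.

Fix $k\geq1$ and apply Lemma \ref{adjoint} to $B=D-K_X$. Multiplying by $h_0^{c-2n+1}$, we see that each $W_z$ contains an adjoint series of excess $\lambda_z$, with $\sum\lambda_z\geq h^0(kB)/k^n$.

Given $z$, put $x=\lfloor z/m\rfloor$. Then $|z-mx|\leq(m-1)(n-1)\leq c$. If $s_1,\ldots,s_m\in V$ have $\nu(s_j)=x$, then $u\,h^{z-mx,c}s_1\cdots s_m$ lies in $W$ and has $\nu=z$. So $W_z$ contains $\sigma(V_x)^m$, where $\sigma=\ini(u\,h^{z-mx,c})$.

If $V_x\neq0$, Lemma \ref{curve} gives
$$\dim W_z\geq m(\dim V_x-2)+\lambda_z/2.$$
If $V_x=0$, Riemann--Roch still gives $\dim W_z\geq\lambda_z/2$. Each $x$ arises from exactly $m^{n-1}$ vectors $z$. By \eqref{size}, at most $(t+1)^{n-1}$ vectors $x$ have $V_x\neq0$. Summing over $z$ and using \eqref{count}, we obtain
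$$\dim W\geq m^n\Big(\dim V-2(t+1)^{n-1}\Big)+\frac{h^0(kB)}{2k^n}.$$
Now take the upper limit as $k\to\infty$.
\end{proof}

We remove the twist $cM$ and the error term by passing to covers. Let $f:X\to A$ be generically finite. Replacing $A$ by the dual of $f^*\Pic^0(A)\subset\Pic^0(X)$ does not change $h^0_f$, so we may assume that $f^*$ is injective on $\Pic^0(A)$. Let $q=\dim A\geq n$.

Let $\pi_d:X_d\to X$ be the base change of multiplication by $d$ on $A$, and let $f_d:X_d\to A$ be the induced map. Then $X_d$ is connected and $\pi_d$ is \'etale of degree $d^{2q}$. We write $L_d=\pi_d^*L$. Fix a very ample divisor $H$ on $A$ and put $M^{(d)}=f_d^*H$. This divisor is big and base point free, and it is numerically equivalent to $d^{-2}\pi_d^*f^*H$. Hence
\begin{equation}\label{scale}
(M^{(d)})^n=d^{2q-2n}(f^*H)^n,\qquad L_d\cdot(M^{(d)})^{n-1}=d^{2q-2n+2}\,L\cdot(f^*H)^{n-1}.
\end{equation}

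\begin{lemm}\label{limit}
For every divisor $L$ on $X$ and every fixed integer $c\geq0$,
$$\lim_{d\to\infty}d^{-2q}\,h^0\big(X_d,L_d+cM^{(d)}\big)=h^0_f(L).$$
\end{lemm}

\begin{proof}
We have $h^0(X_d,L_d)=\sum_Ph^0(X,L\otimes f^*P)$, where $P$ runs over the $d$-torsion points of $\Pic^0(A)$. The terms are bounded, and they equal $h^0_f(L)$ outside a closed set of measure zero. The $d$-torsion points equidistribute, so the case $c=0$ follows.

In general, let $W=H^0(X_d,L_d+cM^{(d)})$ and use a flag defined by $M^{(d)}$. Then
$$\dim W-h^0(X_d,L_d)=\sum_{x_1<c}\dim W_x.$$
By \eqref{size} and \eqref{scale}, this sum has $O(d^{2n-4})$ nonzero terms, each of size $O(d^{2q-2n+2})$. So it is $O(d^{2q-2})$.
\end{proof}

\begin{theo}\label{general}
Let $X$ be smooth projective of dimension $n\geq2$ and let $f:X\to A$ be generically finite. Let $m\geq1$, and let $L$ and $D$ be divisors such that $K_X-L$ is pseudoeffective and $h^0(D-mL)>0$. Then
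$$h^0_f(D)\geq m^n\,h^0_f(L)+\frac{\vol(D-K_X)}{2\,n!}.$$
\end{theo}

\begin{proof}
Apply Proposition \ref{finite} to $X_d$, $M^{(d)}$, $L_d$ and $D_d$. We have $\vol(D_d-K_{X_d})=d^{2q}\vol(D-K_X)$. By \eqref{scale}, $(t+1)^{n-1}=O(d^{2n-2})=o(d^{2q})$. Divide by $d^{2q}$ and apply Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
For (1), take $f=a$, $L=K_X$ and $D=mK_X$ in Theorem \ref{general}, and note that $P_m(X)\geq h^0_a(mK_X)=\chi(a_*\omega_X^m)$. Dividing (1) by $m^n$ and letting $m\to\infty$ gives
$$\frac{\vol(X)}{n!}\geq\chi(\omega_X)+\frac{\vol(X)}{2\,n!}.$$
So $\vol(X)\geq2\,n!\,\chi(\omega_X)$. Substituting this in (1) gives (2).
\end{proof}

For the case of equality we need a Brunn--Minkowski inequality, which holds for arbitrary divisors. The proof combines Okounkov's argument for volumes (see \cite{LM,KK}) with the usual device of thickening lattice points to cubes (compare \cite{GT}).

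\begin{prop}\label{BM}
Let $X$ be smooth projective of dimension $n\geq2$ and let $f:X\to A$ be generically finite. If $h^0_f(L)>0$ and $h^0_f(L')>0$, then
$$h^0_f(L+L')^{1/n}\geq h^0_f(L)^{1/n}+h^0_f(L')^{1/n}.$$
In particular $h^0_f(kL)\geq k^nh^0_f(L)$ for $k\geq1$, and $L$ is big.
\end{prop}

\begin{proof}
At a general point of $X_d$, choose sections $h_0,\ldots,h_n$ of $M^{(d)}$ such that $h_0$ does not vanish and the $h_i/h_0$ are local coordinates. Attach to each section the lexicographically smallest exponent of its Taylor series. Let $\Gamma,\Gamma'\subset\mathbb N^n$ be the sets of exponents of $H^0(L_d)$ and $H^0(L'_d)$. They have $h^0(L_d)$ and $h^0(L'_d)$ elements.

The exponents of $H^0(L_d+L'_d+nM^{(d)})$ include the set $\Gamma+\Gamma'+\{0,1\}^n$. Its cardinality is the volume of $(\Gamma+[0,1]^n)+(\Gamma'+[0,1]^n)$. The Brunn--Minkowski inequality for compact sets gives
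$$h^0(L_d+L'_d+nM^{(d)})^{1/n}\geq h^0(L_d)^{1/n}+h^0(L'_d)^{1/n}.$$
We conclude by Lemma \ref{limit}.
\end{proof}

\begin{rema}
Castelnuovo type bounds for $h^0_f(kL)$ were considered earlier by Barja, Pardini and Stoppino, and we claim no novelty for the last assertion of Proposition \ref{BM}.

The proposition also applies to a klt pair $(X,\Delta)$ with $f$ generically finite. Let $D_i\sim_{\mathbb Q}m_i(K_X+\Delta)$ be Cartier divisors, with $m_1,m_2\geq1$ integers. The pushforwards of $\cO_X(D_i)$ and $\cO_X(D_1+D_2)$ are GV by \cite{J1,M}. Passing to a resolution, we get
$$\chi(f_*\cO_X(D_1+D_2))^{1/n}\geq\chi(f_*\cO_X(D_1))^{1/n}+\chi(f_*\cO_X(D_2))^{1/n}$$
whenever both terms on the right are positive.
\end{rema}

\begin{proof}[Proof of Theorem \ref{main} (3)]
Write $\chi=\chi(\omega_X)>0$. By Proposition \ref{BM}, $X$ is of general type.

Suppose first that the canonical model $Y$ has a finite morphism $\pi$ of degree $2$ onto an abelian variety. Then $\pi_*\cO_Y=\cO\oplus L^{-1}$ and $\omega_Y=\pi^*L$, for an ample line bundle $L$. So $\chi=h^0(L)$ and $\vol(X)=2\,n!\,\chi$. For $m\geq2$,
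$$P_m(X)=h^0(mL)+h^0((m-1)L)=\big(m^n+(m-1)^n\big)\chi.$$
Thus equality holds in (1) and (2).

Conversely, suppose that equality holds in (2) for some $m\geq2$. By (1) and the Severi inequality, $\vol(X)=2\,n!\,\chi$. By Theorem \ref{bps}, $a:X\to A$ is surjective of degree $2$. Let $X\xrightarrow{\rho}Y\xrightarrow{\pi}A$ be its Stein factorization. We have $\pi_*\cO_Y=\cO_A\oplus L^{-1}$ for a line bundle $L$, and $Y$ is Gorenstein with $\omega_Y=\pi^*L$. The subsheaf $\rho_*\omega_X\subset\omega_Y$ is stable under the covering involution, and equals $\omega_Y$ in codimension one. Therefore
$$a_*\omega_X=\cO_A\oplus(L\otimes\cI),$$
where the second summand is the anti-invariant part and $\cI$ is an ideal whose zero set has codimension at least $2$.

Since $\chi>0$, the Chen--Jiang decomposition of $a_*\omega_X$ has a nonzero summand which is M-regular on $A$. The sheaves $\cO_A$ and $L\otimes\cI$ are indecomposable, and $\cO_A$ is not M-regular. By the Krull--Schmidt theorem, $L\otimes\cI$ is M-regular.

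It is enough to prove that $\cI=\cO_A$. Indeed, then $\rho_*\omega_X=\omega_Y$, so $Y$ has canonical singularities. Moreover $L$ is an M-regular line bundle, hence ample, so $Y$ is the canonical model.

Let $\mu:A'\to A$ be a log resolution of $\cI$. Write $\cI\cdot\cO_{A'}=\cO_{A'}(-Z)$ and $N=\mu^*L-Z$. By Theorem \ref{cgg}, $N$ is a quotient of a sum of numerically trivial line bundles, so it is nef. Since $h^0_\mu(N)\geq\chi$, Proposition \ref{BM} shows that $N$ is big and that $h^0_\mu(kN)\geq k^n\chi$ for all $k\geq1$.

After blowing up $X$, we may assume that $a$ lifts to $b:X\to A'$. The anti-invariant forms give an inclusion $b^*N\subset\omega_X$, and the invariant forms give $b^*\omega_{A'}\subset\omega_X$. So the sections of $mN$ and of $K_{A'}+(m-1)N$ give $m$-canonical forms on $X$ of opposite parities. The same holds after twisting by any $P\in\Pic^0(A)$. As $K_{A'}$ is effective,
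\begin{align*}
P_m(X)&\geq h^0_\mu(mN)+h^0_\mu\big(K_{A'}+(m-1)N\big)\\
&\geq h^0_\mu(mN)+h^0_\mu\big((m-1)N\big)\geq\big(m^n+(m-1)^n\big)\chi.
\end{align*}
All these inequalities are therefore equalities.

Consider the ideals
$$\mathfrak a=\mu_*\cO_{A'}(-(m-1)Z)\ \subset\ \mathfrak b=\mu_*\cO_{A'}(K_{A'/A}-(m-1)Z).$$
We have just shown that $L^{m-1}\otimes\mathfrak a\otimes P$ and $L^{m-1}\otimes\mathfrak b\otimes P$ have the same sections for general $P$. The sheaf $L^{m-1}\otimes\mathfrak b=\mu_*\cO_{A'}(K_{A'}+(m-1)N)$ is IT$^0$ by Kawamata--Viehweg vanishing. Theorem \ref{cgg} then gives $\mathfrak a=\mathfrak b$.

Assume that $\cI\neq\cO_A$. Localize at the generic point of a component of its zero set. We obtain a regular local ring of dimension $e\geq2$, with maximal ideal $\mathfrak m$, in which $\mathfrak a$ is $\mathfrak m$-primary. Choose $\varphi\notin\mathfrak a$ with $\varphi\,\mathfrak m\subset\mathfrak a$. Over this local ring, every component $E$ of $Z$ has center $\mathfrak m$. So
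$$\ord_E(K_{A'/A})\geq e\cdot\ord_E(\mathfrak m)-1\geq\ord_E(\mathfrak m),$$
and hence
$$\ord_E(\varphi)+\ord_E(K_{A'/A})\geq\ord_E(\varphi\,\mathfrak m)\geq(m-1)\ord_E(Z).$$
Thus $\varphi\in\mathfrak b$, which contradicts $\mathfrak a=\mathfrak b$.
\end{proof}

\begin{qu}\label{question}
Suppose that the Albanese morphism of $X$ is birational onto its image. Is it true that
$$P_m(X)\geq\big(m^{n+1}-(m-1)^{n+1}\big)\chi(\omega_X)\,?$$
\end{qu}

Smooth ample divisors in abelian varieties give equality for all $m\geq2$. A positive answer would imply $\vol(X)\geq(n+1)!\,\chi(\omega_X)$; see \cite[Question 7.12]{BPS1}, and \cite{S} for surfaces. We do not prove this here.

\section{A geometric application}

Jiang \cite{J2} proved that a variety of general type and maximal Albanese dimension has volume at least $2\,n!$, with equality only for double covers of principally polarized abelian varieties. When $\chi(\omega_X)>0$, one plurigenus is enough to recognize these varieties.

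\begin{prop}\label{gap}
Let $X$ be smooth projective of dimension $n\geq2$, let $f:X\to A$ be generically finite, and fix $m\geq2$.
\begin{itemize}
\item[(1)] If $\chi(\omega_X)>0$, then $P_m(X)\geq m^n+(m-1)^n$. Equality holds if and only if the canonical model of $X$ is a double cover of a principally polarized abelian variety $(B,\Theta)$ branched along a member of $|2\Theta|$.
\item[(2)] If $A$ is simple and $P_m(X)<m^n+(m-1)^n$, then $X$ is birational to an abelian variety.
\end{itemize}
\end{prop}

\begin{proof}
Statement (1) follows from Theorem \ref{main}. Equality forces $\chi(\omega_X)=1$, and then the line bundle $L$ defining the double cover has $h^0(L)=1$.

In (2), we have $\chi(f_*\omega_X)=\chi(\omega_X)=0$ by (1). Since $A$ is simple, the Chen--Jiang decomposition writes $f_*\omega_X$ as the sum of an M-regular sheaf and of torsion line bundles. The M-regular sheaf is zero by Theorem \ref{cgg}. As $f_*\omega_X\neq0$, the map $f$ is surjective and $\det f_*\omega_X$ is numerically trivial.

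Let $Y\to A$ be the finite part of the Stein factorization of $f$. Its discriminant is a nonzero section of $(\det f_*\omega_X)^2$, so it vanishes nowhere. By purity of the branch locus, $Y\to A$ is \'etale. Hence $Y$ is an abelian variety.
\end{proof}

In (1), the condition $\chi(\omega_X)>0$ cannot be weakened to $X$ being of general type. The following variant of the Ein--Lazarsfeld threefold \cite{EL} shows this.

\begin{exam}
Let $(B,\Theta)$ be a principally polarized abelian variety of dimension $k$. Let $Y\to B$ be the double cover defined by a smooth member of $|2\Theta|$, with involution $\iota$. For $P\in\Pic^0(B)$,
$$H^0(Y,\omega_Y^m\otimes P)=H^0(B,\cO(m\Theta)\otimes P)\oplus H^0(B,\cO((m-1)\Theta)\otimes P),$$
and $\iota$ acts on the two summands by $(-1)^m$ and $(-1)^{m-1}$.

Let $X$ be a resolution of $Y^3/(\iota,\iota,\iota)$, so that $n=3k$. The fixed locus has codimension $3$, and the quotient has terminal singularities. So $X$ is of general type and of maximal Albanese dimension, and its twisted pluricanonical forms are the invariant ones on $Y^3$. This gives
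$$\chi(\omega_X)=0,\qquad P_3(X)=8^k+3\cdot18^k.$$
For $k=3$ we find $P_3(X)=18008<19683=3^n$.
\end{exam}

\end{document}
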